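\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\ca}{\mathcal A}
\newcommand{\ck}{\mathcal K}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\two}{\mathbf 2}
\DeclareMathOperator{\lan}{lan}
\DeclareMathOperator{\rk}{rk}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{examples}[proposition]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Property-like structure without universal properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N15, 18C15; Secondary: 08B10, 03C40}

\begin{abstract}
We show that essentially unique algebraic structure on categories need not come from universal properties. There is a finitary, fully property-like $2$-monad on $\Cat$, with fully faithful unit, of which no part beyond that preserved by all functors can be described by lax-idempotent or colax-idempotent pseudomonads, however often these are iterated. We also realise every implicit definition of universal first-order logic as a property-like $2$-monad. This gives a finitely presented counterexample whose algebras have all finite limits and colimits, and shows that the hierarchy of iterated universal properties is strict at every finite level.
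\end{abstract}
\maketitle

\section{Introduction}

Some structure on a category is found rather than chosen: there is essentially at most one way to equip a category with finite products, or to make it into a pretopos. Kelly and Lack \cite{KL} made this precise with their \emph{property-like} $2$-monads, and singled out the \emph{fully property-like} ones, for which all natural transformations automatically respect the structure.

The usual reason for uniqueness is a universal property. In two-dimensional monad theory this is expressed by the lax-idempotent pseudomonads of Kock \cite{Kock} and Z\"oberlein \cite{Zoberlein}, whose algebra structures are left Kan extensions \cite{MW,DLS}, and by their colax-idempotent duals. Bourke \cite{Bourke} recently gave a simple criterion for recognising these, and Abell\'an and Blom \cite{AB} have extended the theory to $(\infty,2)$-categories. The familiar property-like structures on categories are all assembled from such pieces, possibly in several stages. Regular categories, for instance, are lax-idempotent over finitely complete categories, which are in turn colax-idempotent over $\Cat$.

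This leads to a basic question. \emph{Is every essentially unique algebraic structure on categories given by universal properties?} A positive answer would be a two-dimensional form of Beth's definability theorem. It would reduce the study of fully property-like $2$-monads on $\Cat$ to repeated use of Bourke's criterion. We have not found the question in print in this form, though it is a natural one to take from \cite{KL}. Two cheap objections should be set aside. Over other bases the answer is plainly no, as monoids over semigroups show. And zero morphisms are unique without being universal, but they turn into a zero object once idempotents split.

Our main goal is to show that the answer is no, even when the question is read very generously. We call a structure \emph{constructible} if it can be reached from $\Cat$ by transfinitely many steps, each of which asks for Kan extensions in the $2$-category reached so far and imposes arbitrary further conditions on objects. The number of steps needed is its \emph{height}. We prove the following.

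\begin{itemize}
\item There is a finitary, fully property-like $2$-monad on $\Cat$, with fully faithful unit, for which the process cannot even begin. Any constructible structure carried by its algebras and preserved by its pseudomorphisms is preserved by \emph{all} functors between algebras, although not all of these are pseudomorphisms (Theorem \ref{thm:main}). Splitting idempotents makes no difference.
\item Every implicit definition in universal first-order logic gives rise to a fully property-like $2$-monad on $\Cat$ (Theorem \ref{thm:realise}).
\item One of these is finitely presented and not constructible, although its algebras have all finite limits and colimits (Theorem \ref{thm:regress}).
\item Every positive integer is the height of a finitely presented, fully property-like $2$-monad (Theorem \ref{thm:height}). The upper bound here is an application of Bourke's criterion.
\end{itemize}

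Since universal properties are unavailable, uniqueness has to come from elsewhere, and we obtain it from J\'onsson's lemma \cite{Jonsson}. Our coding of structures by graphs and lattices follows classical ideas of Hedrl\'in--Pultr \cite{HP} and Adams--Sichler \cite{AS}, and the lower bound on heights adapts Keisler's sandwiches \cite{Keisler}. Two other lines of work should be distinguished from ours. Hermida \cite{Hermida} turns coherent structure into universal structure by changing the base $2$-category, whereas our base stays fixed. The implicit operations of \cite{CKM} are preserved by all homomorphisms of the reduct, whereas ours need only be preserved by isomorphisms.

The paper is organised as follows. Section \ref{sect:prelim} defines constructibility and sets up our two tools, one for refuting it and one for proving uniqueness. Section \ref{sect:core} proves Theorem \ref{thm:main}. Section \ref{sect:implicit} treats implicit definitions and their two applications, and ends by showing that nothing of the kind occurs among distributive lattices.

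\section{Preliminaries}\label{sect:prelim}

\subsection{Property-like $2$-monads}

Throughout, $\Cat$ is the $2$-category of small categories, regarded as a set in a larger universe, and its sub-$2$-categories are understood to be locally full. Algebras for a $2$-monad $T$ are strict. A lax morphism $(A,a)\to(B,b)$ consists of a functor $h$ and a transformation $\bar h\colon b\circ Th\Rightarrow h\circ a$ subject to unit and associativity axioms. For a colax morphism $\bar h$ is reversed, and for a pseudomorphism it is invertible.

Following \cite{KL}, $T$ is \emph{property-like} if each isomorphism between the underlying categories of two algebras underlies a pseudomorphism, and no functor underlies more than one. It is \emph{fully property-like} if, moreover, each natural transformation between two lax morphisms, or between two colax morphisms, is an algebra $2$-cell. Applied to identity transformations, this last condition already gives the uniqueness clause. For such a $T$ we write $\ca_T\subseteq\Cat$ for the sub-$2$-category of categories underlying algebras and functors underlying pseudomorphisms.

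\subsection{Constructible structure}

Let $\ck\subseteq\Cat$. A \emph{refinement} $\ck'\subseteq\ck$ is obtained as follows. Choose classes $\mathcal J$ and $\mathcal J'$ of $1$-cells of $\ck$. Choose \emph{any} class of objects admitting, in $\ck$, all left Kan extensions along members of $\mathcal J$ and all right Kan extensions along members of $\mathcal J'$. The $1$-cells of $\ck'$ are then all the $1$-cells of $\ck$ between chosen objects which preserve these extensions.

We say that $\ck$ has \emph{height at most} $\alpha$ if it is an intersection of refinements of sub-$2$-categories of height less than $\alpha$. Only the empty intersection $\Cat$ has height $0$. We call $\ck$ \emph{constructible} if it has an ordinal height. A fully property-like $T$ is \emph{constructible} if there is a constructible $\ck\supseteq\ca_T$ for which the inclusion is a biequivalence, and its \emph{height} is the least height of such a $\ck$. Observe that each $1$-cell of such a $\ck$ between $T$-algebras lies in $\ca_T$.

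\begin{examples}\label{ex:constructible}
\begin{enumerate}
\item Kan extensions along $D\to 1$ are colimits and limits of shape $D$. Hence categories with given classes of limits and colimits, subject to any exactness conditions, have height at most $1$.
\item The pseudoalgebras for a lax-idempotent pseudomonad on $\ck$ are $2$-equivalent, over $\ck$, to the objects having left Kan extensions with invertible unit along the components of the unit, together with the $1$-cells preserving these extensions \cite[Theorem 2.7]{DLS}. They therefore form a refinement of $\ck$, and dually for colax-idempotent pseudomonads. So every tower of such pseudomonads over $\Cat$ is constructible. This covers regular, exact and coherent categories and pretopoi \cite{GL,Bourke}.
\item Constructible sub-$2$-categories are closed under intersections and under passage to full sub-$2$-categories. Thus we may combine structures freely and impose axioms relating them.
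\end{enumerate}
\end{examples}

\subsection{Lax and colax operations}

The only feature of Kan extensions that we need is that they come with comparison maps. Let $\ca\subseteq\ck\subseteq\Cat$, and call a $1$-cell of $\ck$ between objects of $\ca$ a \emph{$\ck$-map}. A \emph{lax operation} $t$ at $A\in\ca$ consists of an object $t(k)\in B$ for each $\ck$-map $k\colon A\to B$, and an arrow
$$t_{h,k}\colon t(hk)\to h\,t(k)$$
for each further $\ck$-map $h\colon B\to C$, such that
\begin{itemize}
\item[(O1)] $t_{h'h,k}=h'(t_{h,k})\circ t_{h',hk}$, and
\item[(O2)] $t_{h,k}$ is invertible whenever $h$ lies in $\ca$.
\end{itemize}
In a \emph{colax operation} the arrows $t_{h,k}$ are reversed. A $\ck$-map $g\colon A\to B$ \emph{preserves} $t$ if $t_{g,1}$ is invertible.

\begin{lemma}\label{lemma:operations}
Let $\ck'$ be a refinement of $\ck$ containing $\ca$. If a $\ck$-map $g\colon A\to B$ preserves all lax and colax operations at $A$, then it belongs to $\ck'$.
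\end{lemma}
\begin{proof}
Given $j\colon X\to Y$ in $\mathcal J$, a $1$-cell $u\colon X\to A$ of $\ck$ and an object $y\in Y$, put $t(k)=\lan_j(ku)(y)$. Let $t_{h,k}$ be the component at $y$ of the canonical comparison $\lan_j(hku)\Rightarrow h\circ\lan_j(ku)$. Then (O1) follows from the universal property and (O2) from $\ca\subseteq\ck'$. Now $g$ preserves $\lan_j u$ just when it preserves these operations for all $y$. Right Kan extensions are dual.
\end{proof}

\begin{remark}
Our negative results use refinements only through this lemma. They therefore apply equally to universal properties of mixed variance. For example, if all $\ck$-maps preserve products, exponentials which are preserved by the $1$-cells of $\ca$ define colax operations.
\end{remark}

\subsection{Nearlattices and J\'onsson's lemma}

A \emph{nearlattice} is a meet-semilattice in which each pair of elements with an upper bound has a join. Under the monotone operation $m(x,y,z)=(x\wedge z)\vee(y\wedge z)$, nearlattices form a congruence distributive variety \cite{Hickman}. We have $x\wedge z=m(x,x,z)$, and in a bounded lattice $x\vee y=m(x,y,1)$, so that there the nearlattice and lattice congruences agree.

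We use J\'onsson's lemma \cite{Jonsson} in the following form. Let $B$ be a subalgebra of a product $\prod_{i\in I}B_i$ in a congruence distributive variety, and let $\theta$ be a proper, meet-irreducible congruence on $B$. Then there is an ultrafilter $U$ on $I$ such that $\theta$ contains the congruence $\theta_U$ of agreeing on a set in $U$.

\begin{proposition}\label{prop:jonsson}
Let $\cs$ be a class of nearlattices with least element $0$ and further finitary monotone operations, closed under isomorphisms, subalgebras and ultraproducts. Suppose that each member is nontrivial and simple as a nearlattice. Let $\cv$ be the variety generated by $\cs$, with homomorphisms ordered pointwise.
\begin{enumerate}
\item Each nearlattice congruence $\theta$ on $A\in\cv$ respects all the operations, and $A/\theta\in\cs$ if $\theta$ is proper and meet-irreducible. In particular, $A$ is a subdirect product of members of $\cs$.
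\item $\cv$ is the $2$-category of algebras and pseudomorphisms for a finitary $2$-monad on $\Cat$.
\item This $2$-monad is fully property-like if and only if each order isomorphism between members of $\cs$ is a homomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Each congruence is an intersection of proper meet-irreducible ones, so let $\theta$ be one of these. Write $A$ as a quotient of a subalgebra $B$ of a product of members of $\cs$, and pull $\theta$ back to $\theta'$ on $B$. J\'onsson's lemma for nearlattices gives $\theta_U\subseteq\theta'$. Now $B/\theta_U$ is a subalgebra of an ultraproduct, so it lies in $\cs$ and is simple as a nearlattice. Hence $\theta'=\theta_U$, and both claims follow.

(2) Monotonicity is expressed by equations and so holds throughout $\cv$. For a category $X$, let $FX\in\cv$ be generated by the objects of $X$, with a relation $x\le y$ for each arrow $x\to y$. Since the operations are monotone, $F$ is left $2$-adjoint to the forgetful $2$-functor, and the latter preserves filtered colimits.

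Consider a pair of homomorphisms with a split coequaliser $q\colon B\to C$ in $\Cat$, and let $s$ be the section of $q$. Then $C$ is a poset, and $q$ is a split coequaliser of underlying sets. So $C$ has a unique $\cv$-structure making $q$ a homomorphism. As $q$ and $s$ are monotone, $c\le c'$ holds in $C$ just when $q(sc\wedge sc')=c$, so this structure induces the given order. Beck's theorem now gives monadicity. Finally, the algebras are posets, so all pseudomorphisms are strict and all $2$-cells are algebra $2$-cells.

(3) The conditions on $2$-cells are automatic. We must therefore show that if each order isomorphism in $\cs$ is a homomorphism, then so is each order isomorphism $\varphi\colon A\to B$ in $\cv$. Such a $\varphi$ is an isomorphism of nearlattices. For each proper meet-irreducible $\theta$ on $B$ it induces, by (1), an order isomorphism $A/\varphi^{-1}\theta\to B/\theta$ between members of $\cs$. These are homomorphisms and the maps $B\to B/\theta$ are jointly injective, so $\varphi$ is a homomorphism.
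\end{proof}

\section{A property-like structure with no universal property}\label{sect:core}

Our central result is the following.

\begin{theorem}\label{thm:main}
There is a finitary, fully property-like $2$-monad $T$ on $\Cat$, with fully faithful unit, such that
\begin{enumerate}
\item some functor between $T$-algebras is not a pseudomorphism, but
\item each constructible $\ck\supseteq\ca_T$ contains all functors between $T$-algebras.
\end{enumerate}
In particular, $T$ is not constructible.
\end{theorem}

The idea is to take the product of two property-like $2$-monads, of which one supplies a terminal object and the other forbids it. This incompatibility makes the product decomposition of an algebra unique, and we shall see that no universal property can detect the decomposition.

\subsection{The $2$-monad}

Fix a finite connected cubic graph with no nontrivial automorphism \cite{Frucht}. Let $S$ be the following poset. It has a least element $0$; its atoms are the vertices together with a midpoint for each edge; and its maximal elements are the edges, each lying above its two endpoints and its midpoint. Then $S$ is a nearlattice with no greatest element. The vertices are the atoms below three maximal elements, so $S$ has no nontrivial order automorphism.

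Moreover $S$ is simple. Indeed, a nontrivial congruence identifies two elements $x<y$, and these lie below some edge. The down-set of an edge is the simple lattice $M_3$, so the congruence collapses it. By connectedness it then collapses the down-set of every edge.

Regard each element of $S$ as a constant, and let $\cv$ be the variety generated by the resulting algebra. Proposition \ref{prop:jonsson} applies, with $\cs$ the isomorphism class of $S$. So each member of $\cv$ is a subdirect power of $S$, and each order isomorphism in $\cv$ is a homomorphism. We write $\xi\colon X\to FX$ for the unit of the free $\cv$-algebra on a category $X$.

\begin{lemma}\label{lemma:factor}
If $P\in\cv$ is isomorphic as a poset to $Q\times Q'$, and $Q$ has a greatest element, then $Q$ is trivial.
\end{lemma}
\begin{proof}
Meets and bounded joins in $Q\times Q'$ are computed componentwise, so the kernel of $P\to Q$ is a nearlattice congruence. If it is proper, Proposition \ref{prop:jonsson}(1) gives a monotone surjection $Q\to S$. But $S$ has no greatest element.
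\end{proof}

Let $\eta\colon X\to X_\top$ freely adjoin a terminal object $\top$. The algebras for this $2$-monad are the categories with a chosen terminal object $1$. We define $T$ to be the product $2$-monad
$$TX=FX\times X_\top .$$
It is finitary. Its unit $(\xi,\eta)$ is fully faithful, because $\eta$ is fully faithful and $FX$ is a poset.

\begin{lemma}\label{lemma:algebras}
Each $T$-algebra is isomorphic to a product $P\times C$, where $P\in\cv$ and $C$ has a chosen terminal object.
\end{lemma}
\begin{proof}
The functor $(P,C)\mapsto P\times C$ is a right adjoint inducing $T$, and we check that it is monadic. It is conservative since the factors are nonempty. Suppose that a parallel pair $(f_1\times f_2,\,g_1\times g_2)$ has a split coequaliser in $\Cat$, and so is contractible. Since the morphisms preserve $0\in P$ and $1\in C$, each pair $(f_i,g_i)$ is a retract of it in $\Cat$. These pairs are therefore contractible and have split coequalisers, which the two monadic forgetful functors create. A product of split coequalisers is split, so Beck's theorem applies.
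\end{proof}

In particular, the members of $\cv$ and the categories with a terminal object are $T$-algebras. Homomorphisms of the former, functors between the latter which preserve the terminal object, and the projections $p_1,p_2$ from $P\times C$ are all pseudomorphisms.

\begin{proposition}\label{prop:fully}
$T$ is fully property-like.
\end{proposition}
\begin{proof}
Let $A=P\times C$ and $A'=P'\times C'$ be algebras, with distinguished objects $o=(0,1)$ and $o'=(0,1)$.

\emph{Isomorphisms.} Let $\varphi\colon A\to A'$ be an isomorphism of categories. Write $|-|$ for poset reflection, and use $\varphi$ to identify $P\times|C|$ with $P'\times|C'|$. Suppose that $o'$ has coordinates $(p,c)$ in $P\times|C|$. Its up-set is isomorphic both to $P'$ and to ${\uparrow}p\times{\uparrow}c$. Since ${\uparrow}c$ has a greatest element, Lemma \ref{lemma:factor} gives $c=1$, and so $o\le o'$. By symmetry $o=o'$ in the poset reflection. (This is a special case of Hashimoto's refinement theorem \cite{Hashimoto}.)

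Both projections of $A$ can be recovered from $o$. The first is $x\mapsto x\vee o$, taking values in ${\uparrow}o\cong P$. The second is the coreflection onto $\{0\}\times C$, which is the full subcategory of objects admitting an arrow to $o$. Hence $\varphi\cong\varphi_1\times\varphi_2$ for an order isomorphism $\varphi_1$ and an equivalence $\varphi_2$. Then $\varphi_1$ is a homomorphism and $\varphi_2$ preserves the terminal object, so $\varphi$ underlies a pseudomorphism.

\emph{$2$-cells.} A lax or colax morphism into $A'$ is a pair of such morphisms into $P'$ and $C'$, and for the poset $P'$ there is nothing to check. So consider $h\colon A\to C'$, with extension $h^\sharp\colon A_\top\to C'$. A lax structure on $h$ has components
$$\bar h_{s,z}\colon h^\sharp z\to h\,a(s,z)\qquad (s\in FA,\ z\in A_\top),$$
where $a$ is the action on $A$, and the unit axiom says that $\bar h_{\xi x,\eta x}=1$. For $x=(p,c)$ put $x^\circ=(0,c)$, and let $\epsilon_x\colon x^\circ\to x$ be the evident arrow. Note that $a(0,\eta x)=x^\circ$ and $a(0,\top)=o$.

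Naturality along $0\le\xi x$ gives $h\epsilon_x\circ\bar h_{0,\eta x}=1$, and in particular $\bar h_{0,\eta x^\circ}=1$. Naturality along $\eta\epsilon_x$ then gives $\bar h_{0,\eta x}\circ h\epsilon_x=1$. Naturality along $\eta o\to\top$ shows that $\bar h_{0,\top}$ is inverse to the unique arrow $!\colon ho\to1$. Finally, naturality along $0\le s$ gives
\begin{equation}\label{eq:lax}
\bar h_{s,\eta x}=h\epsilon_{a(s,\eta x)}\circ(h\epsilon_x)^{-1},\qquad
\bar h_{s,\top}=h\epsilon_{a(s,\top)}\circ{!}^{-1}.
\end{equation}
Every natural transformation between two such functors commutes with these expressions, and so is an algebra $2$-cell.

For a colax structure, the components at $z=\top$ have terminal codomain and impose no condition. Naturality along $0\le\xi x$ gives $\bar h_{0,\eta x}=h\epsilon_x$, and then naturality along $0\le s$ gives
$$\bar h_{s,\eta x}\circ h\epsilon_{a(s,\eta x)}=h\epsilon_x .$$
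Taking $s=\xi y$ and $x=y^\circ$, we find $\bar h_{\xi y,\eta y^\circ}\circ h\epsilon_y=1$. Naturality along $\eta\epsilon_y$ gives $h\epsilon_y\circ\bar h_{\xi y,\eta y^\circ}=1$. So each $h\epsilon_y$ is invertible and $\bar h_{s,\eta x}=h\epsilon_x\circ(h\epsilon_{a(s,\eta x)})^{-1}$. We conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\two=\{0<1\}$. We saw above that a lax morphism into a category with a terminal object sends $o$ to a terminal object. So the constant functor $\two\to\two$ at $0$ is not a pseudomorphism, which proves (1).

For (2) we use induction on height. By Lemma \ref{lemma:operations}, it suffices to prove the following: if $\ck\supseteq\ca_T$ contains all functors between algebras, then each such functor preserves each lax or colax operation. Let $t$ be such an operation at an algebra $A$. We shall show that $t$ is just evaluation at an object of $A$.

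\emph{Step 1: categories with a terminal object.} If $C$ has a terminal object, each $k\colon A\to C$ equals $k^\sharp\eta$ for a pseudomorphism $k^\sharp\colon A_\top\to C$. Hence $t(k)\cong k^\sharp t(\eta)$ by (O2). We claim that $t(\eta)\ne\top$.

Suppose otherwise. If $t$ is lax, let $h\colon A_\top\to\two$ be constant at $0$. Then $t_{h,\eta}$ is an arrow $1\to 0$, which is absurd. If $t$ is colax, let $h_s\colon A_\top\to S$ send $A$ to $0$ and $\top$ to $s$. Then $s=h_st(\eta)\le t(h_s\eta)$. The right-hand side does not depend on $s$, so $S$ has a greatest element, which is again absurd.

Thus $t(\eta)=\eta a$ for some object $a\in A$, and $t(k)\cong ka$ for all $k$ as above.

\emph{Step 2: members of $\cv$.} We claim that $t(k)=ka$ for each $k\colon A\to P$ with $P\in\cv$. Put $w=t(\xi)\in FA$. If $\bar k\colon FA\to P$ is the homomorphism extending $k$, then $t(k)=\bar kw$ by (O2). Since $P$ is a subdirect power of $S$, we may assume that $P=S$.

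For each monotone $h\colon S\to\two$, Step 1 gives $t(hk)=hka$. Comparing this with $h\,t(k)$ for all $h$, we obtain
\begin{equation}\label{eq:half}
ka\le t(k)\ \text{ if $t$ is lax},\qquad t(k)\le ka\ \text{ if $t$ is colax}.
\end{equation}
If the image of $k$ has an upper bound then $k=k'\eta$ for some functor $k'\colon A_\top\to S$, and $t_{k',\eta}$ provides the opposite inequality. So the claim holds for such $k$. In particular it holds for the functor $k_{b,s}\colon A\to S$ which has value $s$ at the objects admitting an arrow from $b$, and value $0$ elsewhere.

Now let $k$ be arbitrary. If $t$ is colax, we use that $k_{a,ka}\le k$ and that $\bar k$ depends monotonically on $k$. This gives $ka=t(k_{a,ka})\le t(k)$, as required.

Suppose instead that $t$ is lax. If $\xi b\le w$ then, for any $s\neq0$,
$$s=k_{b,s}(b)\le\overline{k_{b,s}}(w)=k_{b,s}(a),$$
so there is an arrow $b\to a$. Define $h\colon FA\to S$ by
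$$h(y)=\bigvee\{kb:\xi b\le y\}.$$
This finite join exists, being bounded by $\bar ky$. The map $h$ is monotone and $h\xi=k$, and we have just shown that $hw\le ka$. Therefore $t(k)=t(h\xi)\le hw\le ka$. With \eqref{eq:half}, this proves the claim.

\emph{Step 3: arbitrary algebras.} We treat the lax case, the colax case being the same with the comparison arrows reversed. The arrow $t_{\eta,1}\colon\eta a\to\eta\,t(1)$ is $\eta\phi$ for an arrow $\phi\colon a\to t(1)$ of $A$. By Step 2 and (O2) we have $p_1a=t(p_1)=p_1t(1)$, so $p_1\phi$ is an identity. By (O1),
$$t_{p_2,1}=p_2\phi\circ t_{p_2^\sharp,\eta},$$
so $p_2\phi$ is invertible by (O2). Hence $\phi$ is invertible.

If $g\colon A\to P$ with $P\in\cv$, then $t(g)=ga=g\,t(1)$, so $g$ preserves $t$. If $g\colon A\to C$ where $C$ has a terminal object, then $t_{g,1}=g\phi\circ t_{g^\sharp,\eta}$ is invertible. Finally, let $g\colon A\to P\times C$. By (O1) we have $t_{p_ig,1}=p_i(t_{g,1})\circ t_{p_i,g}$, so both components of $t_{g,1}$ are invertible. \qed

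\begin{remark}
Suppose that $T'\to T$ is a morphism from a lax-idempotent or colax-idempotent pseudomonad, or from the composite of any tower of these. By Examples \ref{ex:constructible}(2), every functor between $T$-algebras is then a pseudomorphism for $T'$.
\end{remark}

\begin{remark}
Besides the domain and codomain of $g$, the proof uses only their factors, the category $A_\top$ and some posets. It is therefore unchanged if we restrict throughout to those algebras in which idempotents split.
\end{remark}

\section{Property-like $2$-monads from implicit definitions}\label{sect:implicit}

The algebras in the last section lack most limits and colimits, and one might hope for better behaviour when these are present. To see that this hope fails, we now import arbitrary implicit definitions from first-order logic.

\subsection{The realisation theorem}

Fix a finite set $\Sigma$ of relation symbols and a set $\Omega$ of partial operation symbols, all of positive arity. A \emph{structure} is a set, possibly empty, on which these are interpreted. A \emph{weak embedding} is an injection $h$ which preserves and reflects the relations. It is an \emph{embedding} if also $f(h\vec m)=hf(\vec m)$ for each $f\in\Omega$, with either side defined when the other is.

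A class $\cu$ of structures is \emph{universal} if it is closed under isomorphisms, ultraproducts, and subsets closed under the partial operations. (To allow for empty factors, ultraproducts are formed as directed colimits of products.) It is \emph{implicit} if the relations determine the operations, in the sense that each bijective weak embedding between members is an embedding.

We associate to each structure $M$ first a graph, then a lattice, and then an algebra.

\emph{The graph.} List the relations in $\Sigma$ and their complements as $R_1,\dots,R_l$, with arities $n_1,\dots,n_l$. The \emph{core} of $G(M)$ has an isolated vertex $*$, a vertex for each $m\in M$, and vertices $(i,\vec m,j)$ for $\vec m\in R_i$ and $0\le j\le n_i$. For $j\geq1$, we join $(i,\vec m,j)$ to $(i,\vec m,0)$ and to $m_j$. The core is bipartite.

We colour the core with finitely many positive integers, using one colour for $*$, one for the elements of $M$, and one for each pair $(i,j)$. At each core vertex $v$ of colour $k$ we attach two new cycles through $v$, of lengths $4k+1$ and $4k+3$. In each of these we attach a pendant vertex to one of the two neighbours of $v$. This completes $G(M)$.

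\emph{The lattice.} Let $L(M)$ consist of $0$, the vertices of $G(M)$, its edges, and $1$, ordered by incidence. This is a lattice in which each maximal chain has four elements, and we write $\rk x\in\{0,1,2,3\}$ for the rank.

Each element of $L(M)$ can be written uniquely as $\tau(\vec m)$. Here $\tau$ belongs to a finite set of \emph{shapes} not depending on $M$, and $\vec m$ ranges over a one-point set, over $M$, or over some $R_i$, according to $\tau$. The rank depends only on the shape. A weak embedding $h$ induces an isomorphism of $G(M)$ onto an induced subgraph of $G(N)$, and hence a bounded lattice homomorphism
$$L(h)\colon L(M)\to L(N),\qquad\tau(\vec m)\mapsto\tau(h\vec m).$$

\emph{The operations.} Let $r\in\{1,2\}$, and let $\phi$ be a partial operation on $L(M)$ whose domain consists of tuples of elements of rank $r$. Define
$$\hat\phi(\vec x)=\begin{cases}\phi(\vec x)&\text{if this is defined,}\\ 1&\text{if all $\rk x_i\ge r$ and some $\rk x_i>r$,}\\ 0&\text{otherwise.}\end{cases}$$
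This is a monotone total operation. The \emph{base operations} on $L(M)$ are
\begin{itemize}
\item the lattice operations, and a constant for each shape without parameters;
\item for $r=1,2,3$, the map $\delta_r$ with value $1$ on elements of rank at least $r$ and $0$ elsewhere;
\item $\hat\phi$ for $\phi$ a constructor $\vec m\mapsto\tau(\vec m)$ or a destructor $\tau(\vec m)\mapsto m_j$.
\end{itemize}
These are preserved by every $L(h)$. To them we add $\hat f$ for each $f\in\Omega$, viewing $M$ as a set of elements of rank $1$. Let $\cv(\cu)$ be the variety generated by the algebras $L(M)$ with $M\in\cu$.

\begin{theorem}\label{thm:realise}
Let $\cu$ be a universal class.
\begin{enumerate}
\item The bounded lattice homomorphisms $L(M)\to L(N)$ are exactly the maps $L(h)$ with $h$ a weak embedding. Such a map preserves all the operations if and only if $h$ is an embedding.
\item $\cv(\cu)$ is the $2$-category of algebras and pseudomorphisms for a finitary $2$-monad $T_\cu$ on $\Cat$, which is fully property-like if and only if $\cu$ is implicit.
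\item Each $A\in\cv(\cu)$ is a subdirect product of algebras $L(N)$ with $N\in\cu$. Each bounded lattice homomorphism $A\to L(N)$ factors as $L(h)\circ q$, where $M\in\cu$, the map $q\colon A\to L(M)$ is a surjective homomorphism, and $h\colon M\to N$ is a weak embedding.
\item If $\Omega$ is finite and $\cu$ is finitely axiomatisable, then $\cv(\cu)$ is defined by finitely many operations and equations.
\end{enumerate}
\end{theorem}

In the situation of (4) we say that $T_\cu$ is \emph{finitely presented}.

\begin{proof}
We first show that $L(M)$ is a simple lattice. A nontrivial congruence identifies some $x<y$. Choosing a vertex $v$ below $y$ but not below $x$, we get $v=v\wedge y\equiv v\wedge x=0$. The component of $*$ has at least $13$ vertices, each of degree at most $4$, so there are two further vertices $b\ne c$ not adjacent to $v$. Then $b\equiv b\vee v=1$ and likewise $c\equiv1$, so that $0=b\wedge c\equiv1$.

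(1) By simplicity, a bounded lattice homomorphism $L(M)\to L(N)$ is injective. It therefore preserves rank, and amounts to an injective graph homomorphism. The only odd cycles are the attached ones, so each attached cycle is mapped onto one of the same length. Such a cycle has one vertex of degree at least $4$, namely its core vertex, and one of degree $3$, and degrees cannot decrease. Hence core vertices are sent to core vertices of the same colour, and the map is determined by its effect on the core.

There it restricts to an injection $h\colon M\to N$. If it sends $(i,\vec m,0)$ to $(i,\vec n,0)$, then adjacency forces it to send $(i,\vec m,j)$ to $(i,\vec n,j)$, and so $hm_j=n_j$. Thus $h$ preserves each $R_i$, and the map is $L(h)$. The second assertion is immediate from the definition of $\hat f$.

(2) Let $\cs$ be the class of algebras isomorphic to some $L(M)$ with $M\in\cu$. If $B\subseteq L(M)$ is a subalgebra, then $B\cap M$ is closed under the partial operations, and the constants, constructors and destructors show that $B=L(B\cap M)$. There are finitely many shapes, and the operations are first-order definable from $M$, so $L$ commutes with ultraproducts. Hence Proposition \ref{prop:jonsson} applies to $\cs$. By (1), the condition in its third part says precisely that $\cu$ is implicit.

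(3) The first assertion is Proposition \ref{prop:jonsson}(1). By the same result, the kernel of $A\to L(N)$ respects all the operations. The quotient $B\in\cv(\cu)$ is nontrivial and has no chain of five elements. By (1), it suffices to show that $B$ is simple, and so lies in $\cs$.

Suppose that a proper congruence on $B$ identifies $x<y$, and represent $B$ as a subdirect product of members of $\cs$. In some coordinate $x$ and $y$ have different ranks, so $\delta_rx<\delta_ry$ for some $r$. These two elements are congruent, so one of them, say $c$, is neither $0$ nor $1$, although each of its coordinates is $0$ or $1$. Take constants $v<e$ naming a vertex and an edge. Then $0<c<c\vee v<c\vee e<1$, a contradiction.

(4) By a theorem of J\'onsson \cite{Jonsson2}, a congruence distributive variety of finite signature is finitely based if its finitely subdirectly irreducible members form a finitely axiomatisable class. By Proposition \ref{prop:jonsson}(1), this class is $\cs$. Now $M$ is uniformly definable in $L(M)$. Its elements are the fixed points other than $0$ and $1$ of the operation extending the constructor $m\mapsto m$. Its relations are read off from the other constructors, and its partial operations from the $\hat f$. The same formulas define a structure $M(A)$ in any algebra $A$. Then $A\in\cs$ just when $M(A)\in\cu$ and the constructors and constants define an isomorphism $L(M(A))\to A$. This is a single first-order sentence.
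\end{proof}

\subsection{An infinite regress}

We now define an operation whose value at $x$ is pinned down only with the help of its value at $fx$. Let $\Sigma$ consist of a binary relation $<$ and a relation $R$ of arity five, and let $\Omega=\{f\}$ with $f$ unary. Let $\cu$ be the class of structures in which $f$ is total, $<$ is a strict partial order with $x<fx$ for all $x$, and
\begin{gather}
R(x;\,fx,ffx;\,v,w)\quad\text{for all }x,v,w,\label{eq:win}\\
R(x;\,y,u;\,v,w)\ \text{ and }\ R(x;\,v,w;\,y,u)\ \text{ imply }\ y=v.\label{eq:anti}
\end{gather}
This class is universal and finitely axiomatisable. It is implicit: if $f$ and $f'$ both satisfy \eqref{eq:win}, then \eqref{eq:anti}, applied to the pairs $(fx,ffx)$ and $(f'x,f'f'x)$, gives $fx=f'x$.

\begin{theorem}\label{thm:regress}
For this $\cu$, the $2$-monad $T_\cu$ is finitely presented and fully property-like, and its algebras are bounded lattices. Each constructible $\ck\supseteq\cv(\cu)$ contains all bounded lattice homomorphisms between algebras, but not all of these lie in $\cv(\cu)$. In particular, $T_\cu$ is not constructible.
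\end{theorem}

The proof rests on a way of changing $f$ by extending a structure. Say that $(y,u)$ \emph{wins at $x$ in $N$} if $R(x;y,u;v,w)$ for all $v,w\in N$. Let $M\subseteq N$ be a weak embedding in $\cu$, and write $f$ for the operation of $M$. Call a subset $D\subseteq M$ \emph{admissible for $N$} if $(fx,ffx)$ wins at $x$ in $N$ whenever both $x$ and $fx$ lie in $D$.

For such a $D$, let $N[D]$ be the disjoint union of $N$ with a set of \emph{fresh} elements $(x,n)$, for $x\in N\setminus D$ and $n\ge1$. Its operation $g$ is given by
$$gx=fx\quad(x\in D),\qquad gx=(x,1)\quad(x\in N\setminus D),\qquad g(x,n)=(x,n+1).$$
The relations are unchanged on $N$. The elements below $(x,n)$ are those $y\in N$ with $y\le x$, and the $(x,n')$ with $n'<n$. No fresh element lies below an element of $N$. For a quintuple with at least one fresh entry, $R(x;y,u;v,w)$ holds just when
$$(y,u)=(gx,ggx),\qquad\text{or}\qquad x\in D\text{ and }(y,u)=(fx,ffx).$$

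\begin{lemma}\label{lemma:extension}
\begin{enumerate}
\item $N[D]$ belongs to $\cu$, and $N\to N[D]$ is a weak embedding.
\item Each $D\subseteq M$ is admissible for $M$, and $(fx,ffx)$ wins at $x$ in $M[D]$ for all $x\in D$.
\item If $D$ is admissible for $N$, the inclusion $M[D]\to N[D]$ is an embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
The axioms on $<$ are clear. Axiom \eqref{eq:win} holds by definition for quintuples with a fresh entry. If $x$, $gx$ and $ggx$ all lie in $N$, then $x,fx\in D$, and the remaining instances follow from admissibility. The two quintuples in \eqref{eq:anti} have the same entries. If none is fresh we use the axiom in $N$, and otherwise $y=gx=v$. This proves (1). Part (2) follows from \eqref{eq:win} in $M$ and the second clause in the definition of $R$. Part (3) holds since the two structures are defined by the same rules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regress}]
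The first sentence follows from Theorem \ref{thm:realise}. The natural numbers belong to $\cu$, with $fx=x+1$ and with $R(x;y,u;v,w)$ meaning $y=x+1$. For this $M$, the weak embedding $M\to M[\emptyset]$ is not an embedding. It therefore gives a bounded lattice homomorphism outside $\cv(\cu)$.

For the remaining claim we again use induction on height and Lemma \ref{lemma:operations}. So suppose that $\ck$ contains all bounded lattice homomorphisms between algebras, and that one of them, $b\colon A\to B$, fails to preserve an operation $t$ at $A$. We take $t$ to be lax; in the colax case, reverse all inequalities between values and ranks below.

Let $\iota\colon A\to\bar A$ be the universal bounded lattice homomorphism from $A$ to a member of $\cv(\cu)$. Its image generates $\bar A$, so $t(\iota)=W(\iota\vec a)$ for some term $W$ and tuple $\vec a$. By (O2), $t(k)=W(k\vec a)$ for every bounded lattice homomorphism $k$ from $A$ to an algebra.

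Choose a homomorphism $p\colon B\to L(N)$ separating $t(b)$ from $b\,t(1)$, and factor $pb=L(h)\circ q$ as in Theorem \ref{thm:realise}(3). We regard $h$ as an inclusion $M\subseteq N$. Put $\vec x=q\vec a$, and for each weak embedding $e\colon M\to P$ in $\cu$ define
$$\rho(P)=\rk W(L(e)\vec x)=\rk t(L(e)q).$$
By laxness, $\rho(P')\le\rho(P)$ for each weak embedding $P\to P'$ under $M$, with equality if it is an embedding. By the choice of $p$, we have $\rho(N)<\rho(M)$.

Let $\{x_1,\dots,x_n\}$ consist of those elements of $M$ which occur as values of subterms of $W(\vec x)$. Enumerate it so that $x_i<x_j$ implies $i<j$, and put $D_i=\{x_1,\dots,x_i\}$. The operation of $M[D_n]$ agrees with $f$ on $D_n$, and weak embeddings preserve the base operations. So induction on subterms gives $\rho(M[D_n])=\rho(M)$.

If $x$ and $fx$ both lie in $D_{i+1}$, then $x\in D_i$ because $x<fx$. Hence $D_{i+1}$ is admissible for $M[D_i]$, by Lemma \ref{lemma:extension}(2). We obtain diagrams under $M$
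$$N\longrightarrow N[D_0]\longleftarrow M[D_0],\qquad M[D_i]\longrightarrow M[D_i][D_{i+1}]\longleftarrow M[D_{i+1}],$$
in which the arrows pointing right are weak embeddings and those pointing left are embeddings. Therefore
$$\rho(N)\ge\rho(M[D_0])\ge\rho(M[D_1])\ge\dots\ge\rho(M[D_n])=\rho(M),$$
contradicting $\rho(N)<\rho(M)$.
\end{proof}

\subsection{The hierarchy of universal properties}

Our second application shows that, even when universal properties do suffice, there is no bound on how deeply they may have to be nested.

\begin{theorem}\label{thm:height}
For each $n\ge0$ there is a finitely presented, fully property-like $2$-monad on $\Cat$ of height exactly $n+1$. Its forgetful $2$-functor is a finite composite of monadic $2$-functors, each inducing a lax-idempotent or colax-idempotent $2$-monad.
\end{theorem}
\begin{proof}
Let $\Sigma$ consist of binary relations $E_1,\dots,E_n$. For $0\le i\le n$, let $\cu_i$ be the class of structures with unary partial operations $f_1,\dots,f_i$ such that
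$$f_j(x)=y\iff E_j(x,y)\text{ and }f_{j-1}(y)\text{ is undefined}\qquad(1\le j\le i),$$
where $f_0$ is nowhere defined. One can think of $f_j$ as the unique winning move in a game. These classes are universal, finitely axiomatisable and implicit. Putting $\cv_i=\cv(\cu_i)$, we have $\cv_n\subseteq\dots\subseteq\cv_0\subseteq\Cat$, and we show that $T_{\cu_n}$ is as required.

\emph{Upper bound.} By Theorem \ref{thm:realise}(3), $\cv_0$ is a full sub-$2$-category of bounded lattices, and so is a refinement of $\Cat$. It is reached by adding finite joins, adding finite meets, and then reflecting. These steps are respectively lax-idempotent, colax-idempotent and idempotent.

Let $g\colon A\to B$ be a $1$-cell of $\cv_{i-1}$ between objects of $\cv_i$. We claim that $g\hat f_i(x)\le\hat f_i(gx)$. By Theorem \ref{thm:realise}(3) we may assume that $g=L(h)$, where $h$ is an embedding for $f_1,\dots,f_{i-1}$. Then $f_i(x)=y$ implies $f_i(hx)=hy$, which gives the claim.

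It follows that the lax limit $\{(a,b):ga\le b\}$ of $g$ is a $\cv_i$-subalgebra of $A\times B$. The dual of Bourke's criterion \cite[Theorem 3.1]{Bourke} says that a locally full right biadjoint $U$ induces a colax-idempotent pseudomonad if each arrow $UA\to UB$ has a lax bilimit whose vertex and projections are in the image of $U$. It applies to $\cv_i\to\cv_{i-1}$, which is monadic, being a forgetful functor between varieties with monotone operations. So $\cv_i$ is a refinement of $\cv_{i-1}$ by Examples \ref{ex:constructible}(2), and $\cv_n$ has height at most $n+1$.

\emph{Lower bound.} This is clear for $n=0$, so let $n\ge1$. For $0\le k\le n$, let $M_k=\{r_n,r_{n-1},\dots,r_{n-k}\}$, where $E_j$ holds only of the pair $(r_j,r_{j-1})$, when both are present. This is a member of $\cu_n$. The operation $f_j$ can be defined only at $r_j$, and is defined there just when $j-(n-k)$ is positive and odd. The inclusions induce injective bounded lattice homomorphisms
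$$L(M_0)\xrightarrow{h_0}L(M_1)\xrightarrow{h_1}\cdots\xrightarrow{h_{n-1}}L(M_n).$$
Each composite $h_{k+1}h_k$ lies in $\cv_n$, whereas $h_0$ does not. We show that if $\ck\supseteq\cv_n$ has height at most $d$, where $1\le d\le n$, then it contains $h_0,\dots,h_{n-d}$. The case $d=n$ then completes the proof. By Lemma \ref{lemma:operations} and duality, it suffices at each stage to show that $h_k\,t(1)\le t(h_k)$ for each lax operation $t$ at $L(M_k)$.

For $d=1$, all monotone maps between algebras are available. The lattices are finite, so $h_k$ has a right adjoint $s$, and $sh_k=1$ by injectivity. Then $t(1)=t(sh_k)\le s\,t(h_k)$, whence $h_k\,t(1)\le t(h_k)$. (For colax operations one uses the left adjoint.)

For $d>1$ and $k\le n-d$, both $h_k$ and $h_{k+1}$ are available by induction. Then
$$t(h_{k+1}h_k)\le h_{k+1}\,t(h_k)\le h_{k+1}h_k\,t(1).$$
The outer terms are equal by (O2), and $h_{k+1}$ is injective. So $t(h_k)=h_k\,t(1)$.
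\end{proof}

Let us finish by explaining why the lattices in this section had to be non-distributive.

\begin{proposition}
Let $\cv$ be a variety of bounded distributive lattices with further finitary monotone operations, in which each order isomorphism is a homomorphism. Then each bounded lattice homomorphism between members of $\cv$ is a homomorphism. In particular, $\cv$ has height at most $1$.
\end{proposition}
\begin{proof}
Write $\otimes$ for the coproduct of bounded distributive lattices, and let $A\in\cv$ be nontrivial. If $D$ is the lattice of up-sets of a finite poset $Q$, then $A\otimes D$ is the lattice of monotone maps $Q\to A$, which is a subalgebra of a power of $A$. Passing to directed colimits, we see that $A\otimes-$ lifts to a functor from bounded distributive lattices to $\cv$.

The symmetry of $A\otimes A$ is an order isomorphism, and hence a homomorphism. So for each bounded lattice homomorphism $p\colon A\to\two$, the composite
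$$A=A\otimes\two\longrightarrow A\otimes A\xrightarrow{\ \text{symmetry}\ }A\otimes A\xrightarrow{\ A\otimes p\ }A\otimes\two=A$$
is a homomorphism. It equals $p$ followed by the inclusion of $\{0,1\}$. Thus $\two$ has a $\cv$-structure, necessarily unique, for which every such $p$ is a homomorphism. Since the maps to $\two$ separate the elements of any distributive lattice, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} F. Abell\'an and T. Blom, Lax-idempotent monads in homotopy theory, arXiv:2610.41904, 2026.

\bibitem{AS} M. E. Adams and J. Sichler, Bounded endomorphisms of lattices of finite height, \emph{Canad. J. Math.} 29 (1977), 1254--1263.

\bibitem{Bourke} J. Bourke, A recognition criterion for lax-idempotent pseudomonads, arXiv preprint, December 2025.

\bibitem{CKM} L. Carai, M. Kurtzhals and T. Moraschini, The theory of implicit operations, arXiv:2512.14326, 2025.

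\bibitem{DLS} I. Di Liberti, G. Lobbia and L. Sousa, KZ-pseudomonads and Kan injectivity, arXiv:2211.00380.

\bibitem{Frucht} R. Frucht, Graphs of degree three with a given abstract group, \emph{Canad. J. Math.} 1 (1949), 365--378.

\bibitem{GL} R. Garner and S. Lack, Lex colimits, \emph{J. Pure Appl. Algebra} 216 (2012), 1372--1396.

\bibitem{Hashimoto} J. Hashimoto, On direct product decomposition of partially ordered sets, \emph{Ann. of Math.} 54 (1951), 315--318.

\bibitem{HP} Z. Hedrl\'in and A. Pultr, On full embeddings of categories of algebras, \emph{Illinois J. Math.} 10 (1966), 392--406.

\bibitem{Hermida} C. Hermida, From coherent structures to universal properties, \emph{J. Pure Appl. Algebra} 165 (2001), 7--61.

\bibitem{Hickman} R. Hickman, Join algebras, \emph{Comm. Algebra} 8 (1980), 1653--1685.

\bibitem{Jonsson} B. J\'onsson, Algebras whose congruence lattices are distributive, \emph{Math. Scand.} 21 (1967), 110--121.

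\bibitem{Jonsson2} B. J\'onsson, On finitely based varieties of algebras, \emph{Colloq. Math.} 42 (1979), 255--261.

\bibitem{Keisler} H. J. Keisler, Theory of models with generalized atomic formulas, \emph{J. Symbolic Logic} 25 (1960), 1--26.

\bibitem{KL} G. M. Kelly and S. Lack, On property-like structures, \emph{Theory Appl. Categ.} 3 (1997), 213--250.

\bibitem{Kock} A. Kock, Monads for which structures are adjoint to units, \emph{J. Pure Appl. Algebra} 104 (1995), 41--59.

\bibitem{MW} F. Marmolejo and R. J. Wood, Kan extensions and lax idempotent pseudomonads, \emph{Theory Appl. Categ.} 26 (2012), 1--29.

\bibitem{Zoberlein} V. Z\"oberlein, Doctrines on $2$-categories, \emph{Math. Z.} 148 (1976), 267--279.

\end{thebibliography}
\end{document}
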